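\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\begin{document}
\newcommand{\Fa}{\mathfrak{a}} \newcommand{\Fb}{\mathfrak{b}}
\newcommand{\id}{{\rm id}} \newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Hom}{{\rm Hom}} \newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\hspace*{\fill}Q.E.D.\vskip2mm}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\title{\bf Non-Free Invariants \\ of the Free Associative Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The constants of a finite-dimensional restricted Lie algebra of derivations of a free associative algebra are known to form a free algebra if the derivations are homogeneous. We show that without homogeneity this fails, for every non-zero such Lie algebra. More generally, every finite-dimensional Hopf algebra which is not generated by its coradical acts on a finitely generated free algebra with non-free invariants. Over every field, the free algebra of rank two is a free module of rank two over a subalgebra of infinite global dimension. The obstruction behind these results vanishes for groups of automorphisms, and the freeness problem for finite groups remains open.\\[5mm]
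MSC 2020: 16S10, 16W25, 16T05, 17B50
\end{abstract}

\section{Introduction}
\setcounter{equation}{0}

A subalgebra of a free associative algebra $F=k\langle X\rangle$ need not be free, as $k[x^2,x^3]\subset k[x]$ shows. Subalgebras defined by a symmetry behave better. Lane \cite{La} and Kharchenko \cite{K1} proved that the invariants of a group of homogeneous automorphisms form a free algebra. Jooste \cite{J} and Kharchenko \cite{K2} proved the same for the constants of homogeneous derivations, and Ferreira, Murakami and Paques \cite{FMP} extended both results to linear actions of Hopf algebras. These theorems underlie the Galois theory of free algebras \cite{K3}, in which the symmetry is a finite group or, in characteristic $p$, a finite-dimensional restricted Lie algebra.

All the proofs use the grading, which is not intrinsic to $F$. They leave open whether finiteness of the symmetry can take the place of homogeneity:
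\begin{quote}
{\sl Let a finite group, a finite-dimensional restricted Lie algebra, or a finite-dimensional Hopf algebra act on a free algebra. Is the algebra of invariants free?}
\end{quote}

Some hypothesis is certainly needed. An example recorded in Cohn's book \cite{C3}, and usually credited to Bergman, is the derivation
\begin{equation}\label{bergman}
x\mapsto xyx+x,\qquad y\mapsto -yxy-y,\qquad z\mapsto -x
\end{equation}
of $k\langle x,y,z\rangle$, whose kernel is not free. But its $m$-th power sends $x$ to $(1+xy)^mx$, so it is not part of any finite-dimensional symmetry of the above kinds. Recently, Derksen and Vol\v ci\v c \cite{DV} found a non-linear involution of the free {\em skew field} whose invariants are not a free skew field. Their involution is rational, and does not decide the question for $F$. To our knowledge, all three versions of the question have remained open.

The present article settles the second and the third in the negative, and shows that the failure is the rule. Every finite-dimensional Hopf algebra $H$ which is not generated by its coradical acts faithfully on a free algebra of rank $\dim H+1$ with non-free invariants (Prop.\ 3). This covers all non-zero finite-dimensional restricted Lie algebras. It also covers, in any characteristic, all finite-dimensional pointed Hopf algebras other than group algebras.

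The reader may keep the smallest case in mind. In characteristic $p$, the derivation
\begin{equation}\label{small}
\delta x=x^2,\qquad \delta y=1
\end{equation}
of $k\langle x,y\rangle$ satisfies $\delta^p=0$. The four factors in
$$(x^{p-1}+x^py)\cdot x^p=x^p\cdot(x^{p-1}+yx^p)$$
are constants. If the constants formed a free algebra, they would contain the greatest common left divisor $x^{p-1}$ of the two left-hand factors. They do not. We shall see that this algebra of constants even has infinite global dimension (Prop.\ 5).

The property which fails is Cohn's 2-fir condition. We prove that it holds for the invariants of every group of automorphisms (Prop.\ 4). Thus, among finite-dimensional pointed Hopf algebras, it characterizes the group algebras. In particular, our method cannot give a counterexample for finite groups, and we do not settle that case. Finally, we determine the restricted Lie algebras whose constants are always hereditary: they are exactly those with a semisimple restricted enveloping algebra (Prop.\ 7).

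\section{Outline of the classical theory}
\setcounter{equation}{0}

We collect the known facts which will be used. Throughout, $k$ is a field, and algebras are associative and unital. A free algebra $F$ is a domain whose units are the non-zero scalars. We denote its usual degree by $\deg$, with $\deg 0=-\infty$.

\vskip2mm{\bf 2.1. Free algebras and 2-firs \cite[Ch.\ 2]{C3}:}

A domain $R$ is a {\bf 2-fir} if $aR+bR$ is a principal right ideal whenever $aR\cap bR\neq0$. Free algebras are 2-firs. More precisely, they admit the following division with remainder:
\begin{equation}\label{division}
aF\cap bF\neq0\quad\Longrightarrow\quad \deg(a-bf)<\deg b\ \hbox{ for some } f\in F.
\end{equation}
Moreover, every one-sided ideal of $F$ is a free $F$-module.

A retract of a 2-fir is a 2-fir. Indeed, if $\pi:R\to C$ is a retraction and $a,b\in C$ satisfy $aR+bR=cR$, then $aC+bC=\pi(c)C$. Hence an algebra which is not a 2-fir is not a retract of a free algebra, and does not become free when free variables are adjoined.

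\vskip2mm{\bf 2.2. Flat modules \cite[Thm.\ 4.23]{Lam}:}

Let $0\to R\to P\to M\to0$ be an exact sequence of right modules, with $P$ free and $M$ flat. Then for every $r\in R$ there is a homomorphism $P\to R$ which fixes $r$.

\vskip2mm{\bf 2.3. Hopf algebra actions \cite{M,NZ}:}

Let $H$ be a finite-dimensional Hopf algebra, and $K=H^*$ its dual. An {\bf action} of $H$ on $F$ is a left module algebra structure. Equivalently, it is an algebra homomorphism $\rho:F\to F\otimes K$ with
\begin{equation}\label{coaction}
(\rho\otimes\id)\rho=(\id\otimes\Delta)\rho,\qquad(\id\otimes\eps)\rho=\id,
\end{equation}
the relation being $h\cdot f=(\id\otimes h)\rho(f)$. We write $f$ for $f\otimes1$. The algebra of {\bf invariants} is then
$$F^H=\{f\in F:\rho(f)=f\}.$$

The {\bf coradical} $H_0$ is the sum of the simple subcoalgebras of $H$. Its annihilator $J\subset K$ is the Jacobson radical of $K$, hence a nilpotent ideal. The subalgebra generated by $H_0$ is a finite-dimensional sub-bialgebra, and therefore a Hopf subalgebra. $H$ is {\bf pointed} if $H_0$ is spanned by group-like elements. We need three standard theorems.

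(a) Every finite-dimensional Hopf algebra contains a left integral, i.e., an element $\Lambda\neq0$ with $h\Lambda=\eps(h)\Lambda$ for all $h$ (Larson and Sweedler).

(b) $H$ is a free right module over every Hopf subalgebra (Nichols and Zoeller).

(c) For every left $H$-module $M$, the modules $M\otimes H$ and $H\otimes M$ with the diagonal action are free. By (a), they contain non-zero invariants if $M\neq0$.

\vskip2mm{\bf 2.4. Restricted Lie algebras \cite{Ch,Ho,M}:}

Let $L$ be a finite-dimensional restricted Lie algebra in characteristic $p$. Its restricted enveloping algebra $u(L)$ is a finite-dimensional Hopf algebra with coradical $k$. Actions of $u(L)$ on $F$ are the same as restricted homomorphisms $L\to{\rm Der}\,F$. The invariants are the {\bf constants} $F^L$, i.e., the common kernel of these derivations.

If $u(L)$ is not semisimple, then over the algebraic closure $\bar k$ there is an element
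\begin{equation}\label{nilp}
0\neq\delta\in L\otimes\bar k\qquad\hbox{with}\qquad\delta^{[p]}=0.
\end{equation}
For otherwise $L\otimes\bar k$ is abelian by Chwe's theorem \cite{Ch}. Its $p$-map is then semilinear and injective, hence bijective. By Hochschild's theorem \cite{Ho}, $u(L)\otimes\bar k$ is semisimple, and so is $u(L)$.

\section{Non-free invariants: the general strategy}
\setcounter{equation}{0}

\indent\vskip2mm{\bf 3.1. The obstruction}

We detect non-freeness by a two-term relation, as one does for the derivation (\ref{bergman}). Ours comes from the continuant identity
\begin{equation}\label{continuant}
(1+xy)\,x=x\,(1+yx).
\end{equation}

\vskip2mm{\bf Proposition 1:}
Let $x,y$ be distinct free generators of $F$, and $C\subset F$ a subalgebra. Suppose that non-zero elements $a,b\in F$ satisfy
\begin{equation}\label{four}
ax,\quad a(1+xy),\quad xb,\quad(1+yx)b\quad\in\ C.
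\end{equation}
Let $\Fa$ be the right ideal $a(1+xy)C+axC$ of $C$.

1. If $a\notin C$, then $C$ is not a 2-fir.

2. If $\Fa$ is a flat $C$-module, then $C$ contains an element of $x+xFx$.

\vskip2mm{\bf Proof:}
1. By eq.\ (\ref{continuant}), the two generators of $\Fa$ have the common right multiple
\begin{equation}\label{relation}
a(1+xy)\cdot xb=ax\cdot(1+yx)b\neq0
\end{equation}
in $C$. If $C$ is a 2-fir, then $\Fa=cC$ for some $c\in C$. Since $a=a(1+xy)-ax\cdot y$, we have $cF=\Fa F=aF$. So $a$ is a scalar multiple of $c$, and belongs to $C$.

2. Let $R$ be the kernel of the surjection $C^2\to\Fa$ given on columns by the row $\big(a(1+xy),\,-ax\big)$. Put
$$v=\begin{pmatrix}x\\1+yx\end{pmatrix}\in F^2.$$
Then $vb\in R$ by eq.\ (\ref{relation}). Also $R\subset vF$, because $(1+xy)s=xt$ implies
$$s=x(t-ys),\qquad t=(1+yx)(t-ys).$$
By Sect.\ 2.2, there is a matrix $E\in M_2(C)$ with columns in $R$ such that $Evb=vb$. Write $E=v\cdot(f,g)$ with $f,g\in F$. Since $F$ is a domain, $fx+g(1+yx)=1$. Hence $g\in1+Fx$, and the entry $xg$ of $E$ lies in $C\cap(x+xFx)$.
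\QED

\vskip2mm{\bf 3.2. Rational symmetries which are polynomial}

We want a symmetry which multiplies $x$ and $1+xy$ by the same left factor, so that a single element $a$ can compensate for both. This means that their quotient
$$x^{-1}(1+xy)=x^{-1}+y$$
should be invariant in the larger algebra obtained by inverting $x$. We therefore let $y$ transform linearly, $y\mapsto y'$, and solve for the transform of $x$:
\begin{equation}\label{moebius}
x'=x\,\big(1+(y-y')x\big)^{-1}.
\end{equation}
For an automorphism with $y'\neq y$, this expression does not belong to $F$. For a Hopf algebra, however, $y-y'$ has coefficients in $K$. If they lie in the radical of $K$, the geometric series terminates, and (\ref{moebius}) is a polynomial. We shall verify directly that it defines an action, so that no localization is needed in the proof.

The compensating element $a$ has a familiar commutative counterpart. It is an element with a polynomial logarithmic derivative, which in Samuel's radical descent \cite{S} gives a divisor class of the ring of constants.

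\section{Construction of the action}
\setcounter{equation}{0}

Let $H$ be a finite-dimensional Hopf algebra, and let $A$ be the subalgebra generated by its coradical. We assume that $A\neq H$.

Let $V$ be a copy of the left regular $H$-module, and let $y\in V$ be a left integral of $A$. By Sect.\ 2.3(b), $H=\bigoplus_{i=1}^m h_iA$ is a free right $A$-module of rank $m\geq2$. Hence $Hy=\bigoplus_i k\,h_iy$ has dimension $m$. So $y$ is invariant under $A$, but not under $H$. If $\rho:V\to V\otimes K$ describes the module structure, this says that
\begin{equation}\label{eta}
\eta:=y-\rho(y)\in V\otimes J,\qquad\eta\neq0.
\end{equation}

Let $F$ be the tensor algebra of $V\oplus kx$, where $x$ is a new variable. It is free of rank $\dim H+1$, and $x,y$ belong to a free generating set. The ideal $F\otimes J$ of $F\otimes K$ is nilpotent, so we may define
\begin{equation}
U:=(1+x\eta)^{-1},\qquad W:=(1+\eta x)^{-1}
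\end{equation}
in $F\otimes K$. They satisfy $Ux=xW$.

\vskip2mm{\bf Proposition 2:}
Extend $\rho$ to an algebra homomorphism $F\to F\otimes K$ by
\begin{equation}\label{rhox}
\rho(x):=Ux=xW.
\end{equation}

1. $\rho$ defines an action of $H$ on $F$, and $F$ is a faithful $H$-module.

2. One has
\begin{equation}\label{semi}
\rho(1+xy)=U\,(1+xy),\qquad\rho(1+yx)=(1+yx)\,W.
\end{equation}

\vskip2mm{\bf Proof:}
1. Both sides of each equation in (\ref{coaction}) are algebra homomorphisms, and they agree on $V$. It remains to evaluate them on $x$. The counit condition holds because $(\id\otimes\eps)\eta=0$.

For coassociativity, consider in $F\otimes K\otimes K$ the elements
$$f'=\rho(f)\otimes1,\qquad f''=(\rho\otimes\id)\rho(f),\qquad\tilde f=(\id\otimes\Delta)\rho(f).$$
We know that $y''=\tilde y$, and must show that $x''=\tilde x$. The definition (\ref{rhox}) reads
\begin{equation}\label{defining}
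\rho(x)\,\big(1+(y-\rho(y))x\big)=x.
\end{equation}
Applying the homomorphisms $(\,\cdot\,)\otimes1$, $\rho\otimes\id$ and $\id\otimes\Delta$ gives
\begin{align}
x'\,\big(1+(y-y')x\big)&=x,\label{first}\\
x''\,\big(1+(y'-y'')x'\big)&=x',\label{second}\\
\tilde x\,\big(1+(y-y'')x\big)&=x.\label{third}
\end{align}
By eq.\ (\ref{first}),
$$\big(1+(y'-y'')x'\big)\big(1+(y-y')x\big)=1+(y-y'')x.$$
Multiplying eq.\ (\ref{second}) from the right by $1+(y-y')x$, we therefore find that $x''$ satisfies the same equation (\ref{third}) as $\tilde x$. The factor $1+(y-y'')x$ is invertible, being the image of $W^{-1}$ under $\id\otimes\Delta$. Hence $x''=\tilde x$.

$F$ is faithful because it contains the regular module $V$.

2. Since $\rho(y)=y-\eta$, we have
\begin{align*}
\rho(1+xy)&=1+Ux(y-\eta)=U\,(1+x\eta+xy-x\eta),\\
\rho(1+yx)&=1+(y-\eta)xW=(1+\eta x+yx-\eta x)\,W.
\end{align*}
\QED

We can now prove the main result.

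\vskip2mm{\bf Proposition 3:}
Let $H$ be a finite-dimensional Hopf algebra over any field, which is not generated by its coradical. Then the algebra of invariants $C=F^H$ of the action of Prop.\ 2 is not a 2-fir. In particular, it is not free, and not a retract of a free algebra.

\vskip2mm{\bf Proof:}
By eq.\ (\ref{rhox}), the subspaces $Fx$ and $xF$ are $H$-submodules of $F$. The multiplication maps
$$V\otimes Fx\to Fx,\qquad xF\otimes V\to xF$$
are $H$-linear. They are injective because $V$ is spanned by free generators. By Sect.\ 2.3(c), there are therefore non-zero $a,b\in F$ such that $ax$ and $xb$ are invariant:
$$\rho(a)\,Ux=ax,\qquad xW\rho(b)=xb.$$
A non-zero element of $F$ is not a zero divisor in $F\otimes K$. We may thus cancel $x$, and obtain
\begin{equation}\label{compensate}
\rho(a)\,U=a,\qquad W\rho(b)=b.
\end{equation}
Together with eq.\ (\ref{semi}), this shows that $a(1+xy)$ and $(1+yx)b$ are invariant. So condition (\ref{four}) holds.

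On the other hand, eqs.\ (\ref{compensate}) and (\ref{eta}) give $\rho(a)-a=ax\eta\neq0$. Hence $a\notin C$, and Prop.\ 1 applies. The last assertion follows from Sect.\ 2.1.
\QED

{\bf Corollary 1:}
Every non-zero finite-dimensional restricted Lie algebra is isomorphic to a restricted Lie algebra of derivations of a finitely generated free algebra, whose algebra of constants is not free.

\vskip2mm{\bf Proof:}
The coradical of $u(L)$ is $k$, and $u(L)\neq k$.
\QED

\section{The case of groups}
\setcounter{equation}{0}

For a group algebra, the radical $J$ is zero and the construction is void. We show that no other construction can produce a failure of the 2-fir condition in this case. The argument is the uniqueness of continued fractions, which also underlies Cohn's standard form for $GL_2$ of a ring with a degree function \cite{C2}.

\vskip2mm{\bf Proposition 4:}
Let $G$ be any group of $k$-algebra automorphisms of a free algebra $F$. Then $C=F^G$ is a 2-fir.

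\vskip2mm{\bf Proof:}
Let $a,b\in C$ with $aC\cap bC\neq0$. Starting from $r_{-1}=a$ and $r_0=b$, repeated use of (\ref{division}) gives
\begin{equation}\label{euclid}
r_{i-1}=r_if_i+r_{i+1},\qquad\deg r_{i+1}<\deg r_i\qquad(0\leq i\leq m)
\end{equation}
with $r_m\neq0$ and $r_{m+1}=0$. The division can be continued as long as the remainder is non-zero, because $r_{i-1}s=r_it\neq0$ implies $r_{i+1}s=r_i(t-f_is)$. For $i\geq1$ we have $\deg r_{i-1}>\deg r_i$, and therefore $f_i\notin k$.

Let $r_i'$ and $f_i'$ be the images under an element of $G$. They satisfy the equations in (\ref{euclid}), with $r_m'\neq0$, $r_{m+1}'=0$, and $f_i'\notin k$ for $i\geq1$. We claim that they also satisfy the inequalities. This is clear for $i=m$. If $\deg r_{i+1}'<\deg r_i'$ for some $i\geq1$, then
$$\deg r_{i-1}'=\deg r_i'+\deg f_i'>\deg r_i'.$$
The claim follows by descending induction.

Now $r_{-1}'=r_{-1}$ and $r_0'=r_0$. If $r_{i-1}'=r_{i-1}$ and $r_i'=r_i$, then
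$$r_i(f_i-f_i')=r_{i+1}'-r_{i+1}$$
has degree less than $\deg r_i$, so that both sides vanish. By ascending induction, all $f_i$ and $r_i$ belong to $C$. Hence $aC+bC=r_mC$.
\QED

{\bf Corollary 2:}
For a finite-dimensional pointed Hopf algebra $H$, the following are equivalent.

1. For every action of $H$ on a free algebra, the invariants form a 2-fir.

2. $H$ is a group algebra.

\vskip2mm{\bf Proof:}
The coradical of $H$ is the group algebra of its group-like elements, and is a subalgebra. If it is proper, Prop.\ 3 applies. Otherwise Prop.\ 4 applies.
\QED

{\bf Comment:}
Over an algebraically closed field, cocommutative Hopf algebras are pointed. Thus a finite group scheme over such a field has property 1 if and only if it is reduced.

\section{Examples with two generators}
\setcounter{equation}{0}

In characteristic $p$, the kernel of any non-zero derivation of $k[x]$ is $k[x^p]$. So counterexamples for derivations need at least two generators. In this section $F=k\langle x,y\rangle$, and we show that two suffice, both for $\delta^p=0$ and for $\delta^p=\delta$.

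The first example belongs to a family which also has members in characteristic zero. Let $q\in k^\times$, and put $[m]=1+q+\cdots+q^{m-1}$, with $[0]=0$. Assume that $[m]=0$ for some $m\geq1$, and let $n$ be the least such $m$. Then $n\geq2$ and $q^n=1$. Give $x$ the weight $1$ and $y$ the weight $-1$, and let $\sigma$ be the automorphism which acts by $q^w$ on elements of weight $w$. Define a twisted derivation $\partial$ of $F$ by
\begin{equation}\label{partial}
\partial(fg)=\partial(f)\,g+\sigma(f)\,\partial(g),\qquad\partial x=x^2,\qquad\partial y=q^{-1}.
\end{equation}
It raises the weight by one. Hence $C=\Ker\partial$ is a $\sigma$-stable subalgebra.

For $q=1$ in characteristic $p$, we have $n=p$, and $\partial$ is the derivation (\ref{small}). The choice $q=-1$, $n=2$ is available over every field.

\vskip2mm{\bf Proposition 5:}
1. $\partial^n=0$, and $1,y,\dots,y^{n-1}$ is a basis of $F$ both as a left and as a right $C$-module.

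2. $C$ is finitely generated, and is not a 2-fir.

3. $C$ contains no element of $x+xFx$.

4. The right ideal $\Fa=(x^{n-1}+x^ny)C+x^nC$ has infinite flat dimension. In particular, $C$ has infinite global dimension.

\vskip2mm{\bf Comment:}
A subalgebra which is graded by the usual degree, and over which $F$ has a homogeneous module basis, is free \cite{C1,C3}. The case $n=2$ shows that this criterion fails without the grading, over every field, and for the smallest possible rank of the module.

\vskip2mm{\bf Proof:}
Induction on $m$ gives
\begin{equation}\label{powers}
\partial x^m=[m]\,x^{m+1},\qquad\partial y^m=q^{-m}[m]\,y^{m-1}.
\end{equation}

1. On products, $\partial$ acts through $\partial\otimes\id+\sigma\otimes\partial$. The two summands commute up to the factor $q$, because $\sigma\partial=q\,\partial\sigma$. The Gaussian binomial coefficients $[n]!/([i]!\,[n-i]!)$ vanish for $0<i<n$, and $\sigma^n=\id$. Hence $\partial^n$ is an ordinary derivation. It annihilates $x$ and $y$ by eq.\ (\ref{powers}), so it is zero.

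Put $F_j=\Ker\partial^{j+1}$, so that $F_{-1}=0$, $F_0=C$ and $F_{n-1}=F$. For $c,c'\in C$ we have
\begin{equation}\label{bimod}
\partial^j(cfc')=\sigma^j(c)\,\partial^j(f)\,c'.
\end{equation}
Thus each $F_j$ is a $C$-bimodule, and $\partial^j$ embeds $F_j/F_{j-1}$ into $C$. For $0\leq j<n$, the element $\partial^jy^j$ is a non-zero scalar by eq.\ (\ref{powers}). So the embedding is onto, and
$$F_j=F_{j-1}\oplus y^jC=F_{j-1}\oplus Cy^j.$$

2. Left multiplication on the right $C$-module $F$, in the basis just found, gives a homomorphism $\lambda:F\to M_n(C)$. Let $C'$ be the algebra generated by the entries of $\lambda(x)$ and $\lambda(y)$. Then $\lambda(F)\subset M_n(C')$. For $c\in C$, the upper left entry of $\lambda(c)$ is $c$. Hence $C=C'$ is finitely generated.

Take $a=b=x^{n-1}$ in Prop.\ 1. We have $\partial x^n=0$ and, as $q^{-1}=q^{n-1}$,
$$\partial(x^{n-1}+x^ny)=\partial(x^{n-1}+yx^n)=\big([n-1]+q^{n-1}\big)\,x^n=0.$$
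This is condition (\ref{four}). Since $\partial a=[n-1]\,x^n\neq0$, the algebra $C$ is not a 2-fir.

3. Let $N$ be the vector space with basis $e_0,\dots,e_{n-1}$, and put $e_i=0$ for all other $i$. Define an action of $F$ and an operator $\nabla$ on $N$ by
$$xe_i=e_{i+1},\qquad ye_i=-e_{i-1},\qquad\nabla e_i=[i+1]\,e_{i+1}\qquad(0\leq i<n).$$
From $[i+1]-q[i]=1$ and $[0]=[n]=0$ one obtains
$$\nabla x-q\,x\nabla=x^2,\qquad\nabla y-q^{-1}y\nabla=q^{-1}.$$
By eq.\ (\ref{partial}), it follows that $\nabla f=\partial(f)+\sigma(f)\nabla$ as operators on $N$, for all $f\in F$.

Suppose that $x+xtx\in C$. Since
$$\partial(x+xtx)=x\,\big(1+xt+q\,\partial(t)+q\,\sigma(t)\,x\big)\,x,$$
the middle factor vanishes in $F$. Applying it to $e_0$, and using $xe_0=\nabla e_0$, we get
$$e_0+x\,te_0+q\,\nabla te_0=0.$$
This is impossible, because $x$ and $\nabla$ map $N$ into the span of $e_1,\dots,e_{n-1}$.

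4. By statement 3 and Prop.\ 1, $\Fa$ is not flat. Suppose that it has finite flat dimension $d\geq1$. By statement 1, there is an exact sequence of right $C$-modules
$$0\to\Fa\to\Fa\otimes_CF\to\Fa\otimes_C(F/C)\to0.$$
Its middle term is isomorphic to $\Fa F=x^{n-1}F$, hence is a free $C$-module. Its last term has a finite filtration with quotients $\Fa\otimes_C(F_j/F_{j-1})$. By eq.\ (\ref{bimod}), each quotient is $\Fa$ twisted by an automorphism of $C$, and has flat dimension $d$. So the last term has flat dimension at most $d$. Then $\Fa$ has flat dimension at most $d-1$, a contradiction.
\QED

The second example shows that semisimplicity of the symmetry does not restore freeness.

\vskip2mm{\bf Proposition 6:}
In characteristic $p$, the derivation of $F=k\langle x,y\rangle$ given by
\begin{equation}
\delta x=xyx,\qquad\delta y=y
\end{equation}
satisfies $\delta^p=\delta$, and its kernel is not a 2-fir. Thus $F$ has a $\mathbb{Z}/p\mathbb{Z}$-grading whose component of degree zero is not free.

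\vskip2mm{\bf Proof:}
The derivation extends to $k\langle x,x^{-1},y\rangle\supset F$ with $\delta(x^{-1})=-y$. Hence the derivation $\delta^p-\delta$ annihilates $y$ and $x^{-1}$, and therefore also $x$. So $\delta^p=\delta$, and the eigenspaces of $\delta$ give the grading.

The element $c=x-\delta^{p-1}x$ is a constant. It lies in $x+xFx$, because $\delta$ maps $x$ and $xFx$ into $xFx$. Write $c=ax=xb$ with $a,b\neq0$. Cancelling $x$ in $\delta c=0$ gives
$$\delta a=-a\,xy\neq0,\qquad\delta b=-yx\,b.$$
Since $\delta(1+xy)=xy\,(1+xy)$ and $\delta(1+yx)=(1+yx)\,yx$, the elements $a(1+xy)$ and $(1+yx)b$ are constants. Prop.\ 1 applies.
\QED

\section{Hereditary algebras of constants}
\setcounter{equation}{0}

A ring is {\bf hereditary} if all its one-sided ideals are projective. This consequence of freeness fails in Prop.\ 5, but we shall see that it survives in Prop.\ 6. The two examples represent the only two cases which occur for non-zero restricted Lie algebras. The positive half is an averaging argument, of the kind used by Bergman for finite groups \cite{B}.

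\vskip2mm{\bf Proposition 7:}
Let $L$ be a finite-dimensional restricted Lie algebra over a field of characteristic $p$.

1. If $u(L)$ is semisimple, then $F^L$ is hereditary for every action of $L$ on a free algebra $F$.

2. If $u(L)$ is not semisimple, then for the action of Prop.\ 2, the algebra $F^L$ has a right ideal with two generators which is not flat. In particular, it is not hereditary.

\vskip2mm{\bf Proof:}
1. Let $\Fb$ be a right ideal of $C=F^L$. A surjection $\pi:C^{(I)}\to\Fb$ from a free module extends to an $F$-linear surjection $\pi:F^{(I)}\to\Fb F$ which commutes with $L$. Since $\Fb F$ is a free $F$-module, the induced map
$$\Hom_F(\Fb F,F^{(I)})\to\Hom_F(\Fb F,\Fb F)$$
is surjective. It is a map of $u(L)$-modules, where $\delta\in L$ acts by $s\mapsto\delta s-s\delta$. By semisimplicity, the identity has a preimage $s$ which commutes with $L$. Then $s$ maps $\Fb$ into $C^{(I)}$ and splits $\pi$, so that $\Fb$ is projective. Left ideals are treated in the same way.

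2. In the construction of Sect.\ 4 we now have $A=k$, and we take for $y\in V$ the vector corresponding to $1\in u(L)$. An element $\delta\in L$ satisfies $\delta(\alpha\beta)=\delta(\alpha)\eps(\beta)+\eps(\alpha)\delta(\beta)$ as a functional on $K$. Applying $\id\otimes\delta$ to eq.\ (\ref{defining}) therefore gives
\begin{equation}\label{deltax}
\delta x=x\,(\delta y)\,x.
\end{equation}
Condition (\ref{four}) was established in the proof of Prop.\ 3. By Prop.\ 1, it suffices to show that $x+xFx$ contains no constant. For this purpose we may extend the scalars to $\bar k$, and choose $\delta$ as in (\ref{nilp}).

By the restricted Poincar\'e-Birkhoff-Witt theorem, $V$ is a free module over $\bar k[\delta]/(\delta^p)$ with a basis containing $y$. Let $F'=\bar k\langle x,y\rangle$ carry the derivation $\partial$ of Prop.\ 5 with $q=1$. Since $\partial^p=0$, there is a linear map $\varphi:V\to F'$ with
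$$\varphi(y)=y,\qquad\varphi\circ\delta=\partial\circ\varphi.$$
Extend it to an algebra homomorphism $F\to F'$ by $\varphi(x)=x$. As $\varphi(\delta y)=1$, eq.\ (\ref{deltax}) gives $\varphi(\delta x)=x^2=\partial\varphi(x)$. Hence $\varphi\circ\delta=\partial\circ\varphi$ on all of $F$. A constant in $x+xFx$ would thus be mapped to an element of $\Ker\partial$ in $x+xF'x$. This is excluded by statement 3 of Prop.\ 5.
\QED

\section{Conclusion}
\setcounter{equation}{0}

Finiteness cannot replace homogeneity in the freeness theorems for restricted Lie algebras and for Hopf algebras. One non-linearly transforming variable, adjoined to the regular representation and determined by the invariance of
\begin{equation}
x^{-1}+y,
\end{equation}
destroys the freeness of the invariants of every finite-dimensional Hopf algebra which is not generated by its coradical.

For a finite-dimensional restricted Lie algebra $L$, the answer is complete. The constants are free for all actions if and only if $L=0$. They are hereditary for all actions if and only if $u(L)$ is semisimple.

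The question remains open for Hopf algebras generated by their coradical, and above all for finite groups. By Prop.\ 4, a counterexample for a group would have to be a 2-fir, so that its non-freeness could not be read off from a relation with two terms.

\begin{thebibliography}{99}\itemsep0pt
\bibitem{B} G.M. Bergman, Groups acting on hereditary rings, Proc.\ London Math.\ Soc.\ (3) {\bf 23} (1971) 70--82.
\bibitem{Ch} B.-S. Chwe, On the commutativity of restricted Lie algebras, Proc.\ Amer.\ Math.\ Soc.\ {\bf 16} (1965) 547.
\bibitem{C1} P.M. Cohn, Subalgebras of free associative algebras, Proc.\ London Math.\ Soc.\ (3) {\bf 14} (1964) 618--632.
\bibitem{C2} P.M. Cohn, On the structure of the $GL_2$ of a ring, Publ.\ Math.\ IH\'ES {\bf 30} (1966) 5--53.
\bibitem{C3} P.M. Cohn, {\it Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.
\bibitem{DV} H. Derksen, J. Vol\v ci\v c, Invariants of finite groups acting on (free) skew fields, preprint (2025).
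\bibitem{FMP} V.O. Ferreira, L.S.I. Murakami, A. Paques, A Hopf-Galois correspondence for free algebras, J.\ Algebra {\bf 276} (2004) 407--416.
\bibitem{Ho} G. Hochschild, Representations of restricted Lie algebras of characteristic $p$, Proc.\ Amer.\ Math.\ Soc.\ {\bf 5} (1954) 603--605.
\bibitem{J} T. de W. Jooste, Primitive derivations in free associative algebras, Math.\ Z.\ {\bf 164} (1978) 15--23.
\bibitem{K1} V.K. Kharchenko, Algebras of invariants of free algebras, Algebra and Logic {\bf 17} (1978) 316--321.
\bibitem{K2} V.K. Kharchenko, Constants of derivations of prime rings, Math.\ USSR Izv.\ {\bf 18} (1982) 381--401.
\bibitem{K3} V.K. Kharchenko, {\it Automorphisms and Derivations of Associative Rings}, Kluwer, 1991.
\bibitem{Lam} T.Y. Lam, {\it Lectures on Modules and Rings}, Springer, 1999.
\bibitem{La} D.R. Lane, {\it Free Algebras of Rank Two and Their Automorphisms}, Ph.D. thesis, University of London, 1976.
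\bibitem{M} S. Montgomery, {\it Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series {\bf 82}, Amer.\ Math.\ Soc., 1993.
\bibitem{NZ} W.D. Nichols, M.B. Zoeller, A Hopf algebra freeness theorem, Amer.\ J.\ Math.\ {\bf 111} (1989) 381--385.
\bibitem{S} P. Samuel, Classes de diviseurs et d\'eriv\'ees logarithmiques, Topology {\bf 3}, Suppl.\ 1 (1964) 81--96.
\end{thebibliography}

\end{document}
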